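\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Null}{Null}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
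\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{claim}[fact]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}

\title[The prime ideal theorem without regular cardinals]{The prime ideal theorem without regular uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the Boolean prime ideal theorem, and hence the ordering principle, does not imply the existence of a regular uncountable cardinal. Relative to a proper class of strongly compact cardinals, it is consistent with $\ZF$ that the prime ideal theorem holds while every infinite set is a countable union of sets of smaller cardinality. Without large cardinals, we show that the prime ideal theorem is consistent with the reals being a countable union of countable sets.
\end{abstract}

\maketitle

\section{Introduction}

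The Boolean prime ideal theorem, $\BPI$, says that every Boolean algebra has an ultrafilter. Over $\ZF$, it is equivalent to the compactness theorem for propositional logic, and it implies the ordering principle $\OP$, according to which every set carries a linear order (see \cite[Section 2.3]{jech}). The principles of countable and dependent choice form a second family of consequences of the axiom of choice, $\AC$. They account for two basic facts about infinite sets, namely that $\omega_1$ is regular, and that $\RR$ is not a countable union of countable sets. Feferman and L\'evy \cite{fl} showed that both facts can fail in $\ZF$. Gitik \cite{gitik} showed, relative to a proper class of strongly compact cardinals, that there may be no regular uncountable cardinal at all.

\medskip

The study of how these two families interact begins with Halpern and L\'evy \cite{hl}, who verified $\BPI$ in the basic Cohen model, where countable choice fails. Pincus \cite{pincus,pincusbpi} added dependent choice to models of $\OP$ and of $\BPI$ without restoring $\AC$, and Holy and Schilhan \cite{hs1,hs2} recently gave modern proofs of the consistency of $\ZF+\OP+\DC_{<\lambda}+\lnot\AC$. Further models of $\BPI$ were obtained by Stefanovi\'c \cite{stefanovic}, by Ransom \cite{ransom} and by Zapletal \cite{zapletal}. Each of these models is contained in a model of $\ZFC$ with the same ordinals, and therefore has a proper class of regular cardinals. This leaves open whether $\BPI$, or just $\OP$, provides a substitute for dependent choice somewhere in the universe. Does it yield even one regular uncountable cardinal?

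We show that it does not. From the same hypothesis that Gitik used, we obtain in Theorem \ref{theorem:main} the consistency of $\ZF+\BPI$ with the following statements.
\begin{itemize}
  \item Every limit ordinal has cofinality $\omega$.
  \item $\RR$ is a countable union of countable sets.
  \item Every infinite set is a countable union of sets of smaller cardinality.
\end{itemize}
Large cardinals are needed for the first statement \cite{bs}. For the second alone, we only need the consistency of $\ZF$ (Corollary \ref{corollary:fl}). So $\BPI$ does not prove that some set of reals lies outside of the $\sigma$-algebra generated by the open sets. We know of no earlier model of $\OP$ with the first property, and of no earlier model of $\BPI$ with the second.\footnote{To make only $\omega_1$ singular, one can use the generalised Cohen model of \cite{stefanovic,ransom} for the lottery sum of the collapses of the $\aleph_n$. That model has an infinite Dedekind-finite set of reals, so it does not have the second property.} A model with the first property has no extension to a model of $\ZFC$ with the same ordinals. It also violates the weak choice principle $\mathrm{WISC}$ \cite{bm}, and some varieties of infinitary algebras lack free algebras in it \cite{blasswords}. All of this is thus compatible with $\BPI$.

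\medskip

Our model is built in two steps. In the first, we collapse all cardinals below a given cardinal $\kappa$, by forcing with the clopen algebra of the universal minimal flow of a suitable group. The projectivity of this flow, which goes back to Ellis \cite{ellis}, yields $\BPI$ in the symmetric extension. This combines Bell's link between injective Boolean algebras and ultrafilters in generic extensions \cite{bell} with Blass' link between topological dynamics and $\BPI$ in permutation models \cite{blass}. In the second step, we add a cofinal $\omega$-sequence to every remaining regular cardinal. We take from Gitik the idea of letting the sequence for $\cf\mu$ select the ultrafilters that are used above a singular limit $\mu$ of strongly compact cardinals. In our forcing notion, all sequences of a condition have the same length, and our symmetries only make finite changes to them. This allows us to preserve $\BPI$ by taking limits along an ultrafilter on $\omega$, adapting an argument that Zapletal \cite{zapletal} used for intersection models. We do not assume familiarity with any of these papers.

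Throughout, Boolean algebras satisfy $0\ne1$, and we write $b^1=b$ and $b^0=\lnot b$. We use the basic theory of symmetric systems over models of $\ZF$, for which we refer to \cite{jech,ks}. We write $\HS_\gamma$ for the set of hereditarily symmetric names of name rank less than $\gamma$, and a superscript $\bullet$ denotes the canonical name for a given set or family of names.

\section{Minimal algebras}\label{section:minimal}

We start with a description of ultrafilters in terms of names, which will be used in both steps. Suppose that we are given a symmetric system and a hereditarily symmetric name $\dot A$. Let $S=\HS_\gamma$, where $\gamma$ is so large that every element of the transitive closure of $\dot A$ is forced to have a name in $S$. For a finite partial function $\varepsilon$ from $S$ to $2$, let $\Null(\varepsilon)$ be the following statement of the forcing language:
\begin{quote}
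  $\dot A$ is a Boolean algebra which contains every $\sigma\in\dom\varepsilon$, and in which $\bigwedge_{\sigma\in\dom\varepsilon}\sigma^{\varepsilon(\sigma)}=0$.
\end{quote}
If $\pi\in\sym(\dot A)$ and $p\Vdash\Null(\varepsilon)$, then $\pi p\Vdash\Null(\pi\varepsilon)$, where $\pi\varepsilon$ maps $\pi\sigma$ to $\varepsilon(\sigma)$.

\begin{fact}\label{fact:null}
  The following hold in the extension by any generic filter $G$.
  \begin{enumerate}
    \item For every finite $S'\subseteq S$, there is $\varepsilon\colon S'\to2$ such that $\Null(\varepsilon')$ fails for all $\varepsilon'\subseteq\varepsilon$.
    \item Suppose that $A=\dot A^G$ is a Boolean algebra, that $\chi\colon S\to 2$, and that $\Null(\varepsilon)$ fails for all finite $\varepsilon\subseteq\chi$. Then $A\cap\{\sigma^G\mid\chi(\sigma)=1\}$ is an ultrafilter on $A$.
  \end{enumerate}
\end{fact}
\begin{proof}
  For (1), we may assume that $\dot A^G$ is a Boolean algebra. Read off $\varepsilon$ from an atom of the subalgebra generated by those $\sigma^G$, for $\sigma\in S'$, which lie in it. For (2), the elements $(\sigma^G)^{\chi(\sigma)}$, for $\sigma^G\in A$, have nonzero finite meets, and they include $a$ or $\lnot a$ for every $a\in A$. So they form an ultrafilter, which contains $\sigma^G\in A$ exactly when $\chi(\sigma)=1$.
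\end{proof}

For the rest of this section, we work in $\ZFC$, and we fix a group $\Gamma$ with a normal filter $\sE$ of subgroups.

\begin{definition}
  Let $K\in\sE$.
  \begin{itemize}
    \item A \emph{$K$-algebra} is a Boolean algebra on which $K$ acts by automorphisms, such that the stabiliser of every element is in $\sE$. A \emph{$K$-map} is a homomorphism of $K$-algebras that commutes with the action.
    \item A $K$-algebra $B$ is \emph{$K$-injective} if whenever $C$ is an invariant subalgebra of a $K$-algebra $C'$, every $K$-map from $C$ to $B$ extends to a $K$-map from $C'$ to $B$.
    \item A $\Gamma$-algebra is \emph{minimal} if every nonzero element has finitely many translates with join $1$.
  \end{itemize}
\end{definition}

A $\Gamma$-algebra is minimal exactly when $\{0\}$ is its only proper invariant ideal. In particular, every $\Gamma$-map with a minimal domain is one-to-one. Let $\Gamma$ act on its own subsets by left translation, and let $R$ consist of those subsets whose stabiliser is in $\sE$. Since $\sE$ is a normal filter, $R$ is a $\Gamma$-algebra. The next two lemmas are the Stone duals of classical facts about flows.

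\begin{lemma}\label{lemma:cofree}
  $R$ is $K$-injective for every $K\in\sE$.
\end{lemma}
\begin{proof}
  Let $C\subseteq C'$ be $K$-algebras, and let $\varphi\colon C\to R$ be a $K$-map. Pick $L\subseteq\Gamma$ such that every element of $\Gamma$ is uniquely of the form $kg$ with $k\in K$ and $g\in L$. For $g\in L$, extend the ultrafilter $\{c\in C\mid g\in\varphi(c)\}$ to an ultrafilter $u_g$ on $C'$. For $c\in C'$, let
  \[\varphi'(c)=\{kg\mid k\in K,\ g\in L,\ k^{-1}c\in u_g\}.\]
  This is a homomorphism to $\mathcal P(\Gamma)$ that commutes with the action of $K$. Thus $\varphi'(c)$ is fixed by the stabiliser of $c$, and so $\varphi'(c)\in R$. If $c\in C$, then $kg\in\varphi(c)$ is equivalent to $g\in\varphi(k^{-1}c)$, so $\varphi'$ extends $\varphi$.
\end{proof}

\begin{lemma}\label{lemma:minimal}
  There is a minimal $\Gamma$-algebra $\BB$ which is $K$-injective for every $K\in\sE$.
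\end{lemma}
\begin{proof}
  By Zorn's lemma, let $\BB$ be $\subseteq$-maximal among those invariant subalgebras of $R$ which are minimal $\Gamma$-algebras, and let $J$ be a maximal proper invariant ideal of $R$. Then $R/J$ is minimal. The quotient map $q\colon R\to R/J$ is one-to-one on $\BB$, and by Lemma \ref{lemma:cofree}, the inverse of $q\res\BB$ extends to a $\Gamma$-map $\psi\colon R/J\to R$. The range of $\psi$ is minimal and contains $\BB$, so it equals $\BB$. Hence $\psi\circ q\colon R\to\BB$ is a $\Gamma$-map which is the identity on $\BB$. Composing it with the extensions provided by Lemma~\ref{lemma:cofree} shows that $\BB$ is $K$-injective.
\end{proof}

\begin{theorem}\label{theorem:bpi1}
  If $\BB$ is as in Lemma \ref{lemma:minimal}, then $\BPI$ holds in every symmetric extension by $\langle\BB\setminus\{0\},\Gamma,\sE\rangle$.
\end{theorem}
\begin{proof}
  Let $\dot A$ and $S$ be as above, and let $K=\sym(\dot A)$. Let $C$ be obtained from $\BB$ by freely adjoining generators $x_\sigma$ for $\sigma\in S$. Letting $kx_\sigma=x_{k\sigma}$ turns $C$ into a $K$-algebra. We write $x^\varepsilon$ for $\bigwedge_{\sigma\in\dom\varepsilon}x_\sigma^{\varepsilon(\sigma)}$. Let $J$ be the ideal of $C$ generated by the elements $b\wedge x^\varepsilon$ for which $b\Vdash\Null(\varepsilon)$. It is $K$-invariant.

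  \begin{claim}
    $J\cap\BB=\{0\}$.
  \end{claim}
  \begin{proof}
    Suppose that $0\ne b\le\bigvee_{i<m}(b_i\wedge x^{\varepsilon_i})$, where $b\in\BB$ and $b_i\Vdash\Null(\varepsilon_i)$. By Fact \ref{fact:null}(1), there are a nonzero $b'\le b$ and $\varepsilon\colon\bigcup_{i<m}\dom\varepsilon_i\to2$ such that $b'\Vdash\lnot\Null(\varepsilon')$ for all $\varepsilon'\subseteq\varepsilon$. Substituting $\varepsilon(\sigma)$ for $x_\sigma$ yields $b\le\bigvee\{b_i\mid\varepsilon_i\subseteq\varepsilon\}$. So $b'$ is compatible with some $b_i$ for which $\varepsilon_i\subseteq\varepsilon$, a contradiction.
  \end{proof}

  Thus $\BB$ embeds into $C/J$. By $K$-injectivity, we obtain a $K$-map $r\colon C\to\BB$ that is the identity on $\BB$ and vanishes on $J$. The name
  \[\dot U=\{(b,\sigma)\mid\sigma\in S,\ 0\ne b\le r(x_\sigma),\ b\Vdash\sigma\in\dot A\}\]
  is fixed by $K$, so it is hereditarily symmetric. Let $G$ be generic, and suppose that $\dot A^G$ is a Boolean algebra. Let $\chi(\sigma)=1$ if $r(x_\sigma)\in G$, and let $\chi(\sigma)=0$ otherwise. If $\varepsilon\subseteq\chi$ is finite, then $r(x^\varepsilon)\in G$, while $b\wedge r(x^\varepsilon)=0$ for every $b$ that forces $\Null(\varepsilon)$. So $\Null(\varepsilon)$ fails, and $\dot U^G$ is an ultrafilter on $\dot A^G$ by Fact \ref{fact:null}(2).
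\end{proof}

\section{Our first symmetric system}\label{section:first}

Let $V$ be a model of $\ZFC$, and let $\kappa$ be an uncountable strong limit cardinal. Fix an increasing sequence $\langle\kappa_\alpha\mid\alpha<\cf\kappa\rangle$ of infinite cardinals with supremum $\kappa$, and let $C_\alpha$ be the Boolean completion of $\Col(\omega,\kappa_\alpha)$. Let
\[\Gamma=\prod_{\alpha<\cf\kappa}\Aut(C_\alpha),\]
and let $\Gamma_\alpha$ be the subgroup of those sequences which are trivial below $\alpha$. Each $\Gamma_\alpha$ is a normal subgroup of index less than $\kappa$. Let $\sE$ be the filter generated by these subgroups, and let $\BB$ be given by Lemma \ref{lemma:minimal}. We let $G$ be $\BB$-generic over $V$, and we let $W$ be the corresponding symmetric extension by $\langle\BB\setminus\{0\},\Gamma,\sE\rangle$.

\begin{theorem}\label{theorem:first}
  $\BB$ has size at most $\kappa$, and $W$ is a model of $\ZF+\BPI$ with the following properties.
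  \begin{enumerate}
    \item Every subset of $V$ in $W$ belongs to a generic extension of $V$ by a forcing notion of size less than $\kappa$.
    \item In $W$, $\kappa=\omega_1$, and every wellorderable set of reals is countable.
    \item In $W$, every set is the union of an increasing sequence of wellorderable sets, of length $(\cf\kappa)^V$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $\BPI$ holds by Theorem \ref{theorem:bpi1}. The action of $\Gamma$ extends to the completion of $\BB$. Let $\DD_\alpha$ be the complete subalgebra of all elements of the completion that are fixed by $\Gamma_\alpha$. It is a $\Gamma$-algebra since $\Gamma_\alpha$ is normal, and it is minimal since each of its nonzero elements lies above a nonzero element of $\BB$. Lemma \ref{lemma:cofree}, applied to $\{0,1\}\subseteq\DD_\alpha$, yields a $\Gamma$-map from $\DD_\alpha$ to $R$. This map is one-to-one, and its values are unions of cosets of $\Gamma_\alpha$. Hence $|\DD_\alpha|<\kappa$, and since $\BB\subseteq\bigcup_\alpha\DD_\alpha$, we obtain $|\BB|\le\kappa$. If a name $\dot x$ is fixed by $\Gamma_\alpha$, then the Boolean value of $\check v\in\dot x$ lies in $\DD_\alpha$ for every $v\in V$. This shows (1).

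  \medskip

  For (2), let $\Gamma$ act on $C_\alpha$ through its $\alpha^{\textrm{th}}$ component. The collapsing algebra $C_\alpha$ is homogeneous, so any $c\in C_\alpha\setminus\{0,1\}$ is mapped to $\lnot c$ by some automorphism. Thus $C_\alpha$ is a minimal $\Gamma$-algebra, and by $\Gamma$-injectivity, there is a one-to-one $\Gamma$-map $j\colon C_\alpha\to\BB$.

  We check that $j[D]$ is predense in $\BB$ whenever $D$ is dense in $C_\alpha$. Otherwise, some $b\ne0$ is disjoint from all elements of $j[D]$. Pick $g_0,\ldots,g_m\in\Gamma$ with $\bigvee_{i\le m}g_ib=1$, and pick a nonzero $c\in C_\alpha$ that lies below an element of each of the dense sets $g_i[D]$. Then $j(c)$ is disjoint from every $g_ib$, so $j(c)=0$, a contradiction.

  Therefore $j^{-1}[G]$ is $C_\alpha$-generic over $V$. Its canonical name is fixed by $\Gamma_{\alpha+1}$, so $\kappa_\alpha$ is countable in $W$. In any extension by a forcing notion of size less than $\kappa$, $\kappa$ is a cardinal and $2^{\aleph_0}<\kappa$. By (1), it follows that $\kappa$ is a cardinal in $W$, and that every injective sequence of reals in $W$ has length less than $\kappa$.

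  \medskip

  For (3), let $Y\in W$, and pick $\gamma$ such that all elements of $Y$ have names in $\HS_\gamma$. Let $E_\alpha$ be the set of names in $\HS_\gamma$ that are fixed by $\Gamma_\alpha$. Since $\Gamma_\alpha$ is normal, $E_\alpha$ is $\Gamma$-invariant. So the sequence of the sets $Y_\alpha=\{\sigma^G\mid\sigma\in E_\alpha\}$ is in $W$. The map $\sigma\mapsto\sigma^G$ on $E_\alpha$ has a name that is fixed by $\Gamma_\alpha$, so $Y_\alpha$ is wellorderable in $W$. The sets $Y\cap Y_\alpha$ are as desired.
\end{proof}

Taking $\kappa=\beth_\omega$, we obtain our first consistency result.

\begin{corollary}\label{corollary:fl}
  If $\ZF$ is consistent, then so is $\ZF+\BPI$ together with the statement that $\RR$ is a countable union of countable sets.\qed
\end{corollary}

For the second step, we need to know that ultrafilters of $V$ survive in $W$. Given a set $J$, we call a filter \emph{$J$-closed} if it contains the intersection of any $J$-indexed family of its elements.

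\begin{lemma}\label{lemma:ls}
  In $V$, let $\nu\ge\kappa$ be inaccessible, and let $U$ be a $\nu$-complete ultrafilter on an ordinal. Then $U$ generates an $\omega$-closed ultrafilter in $W$. If $\nu>\kappa$, this ultrafilter is $J$-closed in $W$ for every $J\in V_\nu^W$.
\end{lemma}
\begin{proof}
  By the L\'evy--Solovay theorem \cite{ls}, $U$ generates a $\nu$-complete ultrafilter in every extension by a forcing notion of size less than $\nu$. The first statement thus follows from Theorem \ref{theorem:first}(1). If $\nu>\kappa$, then $V[G]$ is itself such an extension, and $J$ has size less than $\nu$ in $V[G]$.
\end{proof}

\section{Our Prikry type forcing notion}\label{section:forcing}

From now on, we assume that $V$ has an inaccessible limit of strongly compact cardinals, and we let $\Omega$ be the least one.\footnote{This lets us work with set forcing. We will reduce the hypothesis to a proper class of strongly compact cardinals in the proof of Theorem \ref{theorem:main}.} Let $\kappa$ be the least strongly compact cardinal, and let $W$ be the model from Section \ref{section:first} for this $\kappa$. The term \emph{strongly compact} will always refer to $V$.

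Working in $V$, let $\delta$ be a regular cardinal with $\kappa\le\delta<\Omega$, and let $\mu_\delta$ be the supremum of the strongly compact cardinals that are at most $\delta$. If $\mu_\delta$ is strongly compact, we fix a uniform $\mu_\delta$-complete ultrafilter $U_\delta$ on $\delta$. Otherwise, $\mu_\delta$ is a limit of strongly compact cardinals, and it is singular by the minimality of $\Omega$. In this case, we let $\delta^-=\cf\mu_\delta<\delta$, we fix an increasing sequence $\langle\nu_{\delta,i}\mid i<\delta^-\rangle$ of strongly compact cardinals with supremum $\mu_\delta$, and we fix uniform $\nu_{\delta,i}$-complete ultrafilters $U_{\delta,i}$ on $\delta$. We use the same symbols for the ultrafilters that these generate in $W$. We now work in $W$, which will be our ground model for the second step.

\begin{definition}
  A \emph{coordinate} is a pair $c=(\delta,x)$, with $\delta$ as above, that is of one of the following types, defined by recursion on $\delta$.
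  \begin{enumerate}[label=(\roman*)]
    \item $\mu_\delta$ is strongly compact, and $x=\emptyset$.
    \item $\delta^-$ is defined, $\delta^-\ge\kappa$, and $x$ is a coordinate with first component $\delta^-$. We call $x$ the \emph{parent} of $c$.
    \item $\delta^-$ is defined, $\delta^-<\kappa$, and $x\colon\omega\to\delta^-$ is increasing and cofinal.
  \end{enumerate}
  We write $\delta_c$ for $\delta$. A set of coordinates is \emph{closed} if it contains the parents of its elements, and a \emph{domain} is a finite closed set. For $\lambda<\Omega$, $I_\lambda$ denotes the closed set of all coordinates $c$ with $\delta_c<\lambda$.
\end{definition}

Since all ordinals below $\kappa$ are countable in $W$, every $\delta$ as above is of the form $\delta_c$. We linearly order the coordinates $c$, first by $\delta_c$, and then lexicographically by the $\omega$-sequence in which their chain of parents ends, if there is one. Parents precede their children, so initial segments of domains are domains.

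For a domain $e$, let $Z_e=\prod_{c\in e}\delta_c$. For $n<\omega$, we define an ultrafilter $U_e^n$ on $Z_e$, by recursion on the size of $e$. The set $Z_\emptyset$ is a singleton, and carries a unique ultrafilter. Suppose that $c=(\delta,x)$ is the largest element of $e$, and let $e'=e\setminus\{c\}$. For $z\in Z_{e'}$, let $U_{c,z}^n$ be
\[U_\delta,\qquad U_{\delta,z(x)}\qquad\text{or}\qquad U_{\delta,x(n)},\]
according to whether $c$ is of type (i), (ii) or (iii). For $X\subseteq Z_e$, let
\[\partial^nX=\big\{z\in Z_{e'}\mid\{\xi<\delta\mid z\cup\{(c,\xi)\}\in X\}\in U_{c,z}^n\big\},\]
and let $X\in U_e^n$ if and only if $\partial^nX\in U_{e'}^n$. If $d$ is an initial segment of $e$, we let $\partial^n_dX\subseteq Z_d$ be the result of applying $\partial^n$ until only the coordinates in $d$ are left.

\begin{lemma}\label{lemma:ultrafilters}
  Let $e$ be a domain.
  \begin{enumerate}
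    \item If $d\subseteq e$ is a domain, then the map $z\mapsto z\res d$ sends $U_e^n$ to $U_d^n$.
    \item If $c\in e$ and $\xi<\delta_c$, then $z(c)>\xi$ for $U_e^n$-almost all $z$.
    \item Suppose that either
      \begin{enumerate}[label=(\alph*)]
        \item $d=\emptyset$ and $J$ is countable, or
        \item $d=e\cap I_\nu$ and $J\in V_\nu^W$, where $\nu$ is strongly compact and $\kappa<\nu<\Omega$.
      \end{enumerate}
      Then for all sufficiently large $n$, and every family $\langle X_i\mid i\in J\rangle$ of subsets of $Z_e$, $U_e^n$-almost all $z$ satisfy
      \[\forall i\in J\ \ (z\in X_i\leftrightarrow z\res d\in\partial^n_dX_i).\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the size of $e$, with $c=(\delta,x)$ and $e'$ as above. For (1), if $c\notin d$, then the quantifier over $\xi$ in the definition of $\partial^n$ is vacuous for preimages of subsets of $Z_d$. If $c\in d$, then $U^n_{c,z}$ only depends on $z\res(d\setminus\{c\})$, since $d$ is closed. Item (2) holds because all of our ultrafilters on $\delta_c$ are uniform.

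  For (3), we may assume that $c\notin d$. We first note that for all sufficiently large $n$, $U^n_{c,z}$ is $J$-closed for $U^n_{e'}$-almost all $z$. In case (a), this is immediate from Lemma \ref{lemma:ls}. In case (b), the same lemma applies, for the following reasons. If $c$ is of type (i), then $\mu_\delta\ge\nu$. Otherwise $\mu_\delta>\nu$, so $\nu_{\delta,i}\ge\nu$ for a final segment of the ordinals $i<\delta^-$. For type (ii), $z(x)$ lies in this final segment for almost all $z$, by (2). For type (iii), $x(n)$ does so for all sufficiently large $n$.

  Whenever $U^n_{c,z}$ is $J$-closed, $U^n_{c,z}$-almost all $\xi$ satisfy
  \[\forall i\in J\ \ (z\cup\{(c,\xi)\}\in X_i\leftrightarrow z\in\partial^nX_i).\]
  It remains to apply the inductive hypothesis to $\langle\partial^nX_i\mid i\in J\rangle$.
\end{proof}

A \emph{stem on $e$} is a finite sequence $t$ of elements of $Z_e$, where we regard $e$ as part of the data. We write $|t|$ for its length, and $t\res n$ for its initial segment of length $n$. If $d\subseteq e$ is a domain, $t|_d$ denotes the stem $\langle t(n)\res d\mid n<|t|\rangle$ on $d$. Stems $t$ on $e$ and $t'$ on $e'$ \emph{match} if $|t|=|t'|$ and $t|_{e\cap e'}=t'|_{e\cap e'}$. In this case, $t\sqcup t'$ denotes the stem on $e\cup e'$ that restricts to both.

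\begin{definition}
  The conditions of our forcing notion $P$ are the triples $p=(e,t,T)$ with the following properties.
  \begin{itemize}
    \item $e$ is a domain and $t$ is a stem on $e$. We call them the domain and the stem of $p$.
    \item $T$ is a set of stems on $e$ that extend $t$. It contains $t$, and it is closed under taking initial segments of length at least $|t|$.
    \item If $u\in T$, then $\{z\mid u\cat z\in T\}\in U_e^{|u|}$.
  \end{itemize}
  We let $(e',t',T')\le(e,t,T)$ if $e'\supseteq e$ and $u|_e\in T$ for every $u\in T'$. We let $P_\lambda$ be the set of conditions whose domain is contained in $I_\lambda$.
\end{definition}

For $u\in T$, we let $p_u\le p$ be the condition with stem $u$ that keeps all extensions of $u$ in $T$.

\begin{lemma}\label{lemma:match}
  If the stems of $(e,t,T)$ and $(e',t',T')$ match, then these conditions have a common extension with stem $t\sqcup t'$.
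\end{lemma}
\begin{proof}
  Take the set of all stems $u$ on $e\cup e'$ with $u|_e\in T$ and $u|_{e'}\in T'$. This yields a condition by Lemma \ref{lemma:ultrafilters}(1).
\end{proof}

In particular, we can enlarge the domain of a condition and fill in the new part of its stem arbitrarily. Let $H$ be $P$-generic over $W$. For every domain $e$, the stems of the conditions in $H$ determine a sequence $s_e\colon\omega\to Z_e$. If $(e,t,T)\in H$, then $s_e\res n\in T$ for all $n\ge|t|$. The next lemma will take the place of the usual Prikry property.

\begin{lemma}[Reduction Lemma]\label{lemma:reduction}
  Let $e$, $d$ and $J$ be as in Lemma~\ref{lemma:ultrafilters}(3), and let $\Theta\in W$ map the stems on $e$ to subsets of $J$. Then there is $\Theta'\in W$ such that $\Theta(s_e\res n)=\Theta'(s_d\res n)$ for all $n<\omega$. In particular, if $J$ is countable in $W$, then $\langle\Theta(s_e\res n)\mid n<\omega\rangle\in W$.
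\end{lemma}
\begin{proof}
  The set $J^*=J\times Z_d^{<\omega}$ satisfies the same hypothesis as $J$. We define $\Theta^*(t)\subseteq J^*$ for all stems $t$ on $e$ simultaneously, by recursion on the length of the second component:
  \begin{align*}
    (i,\emptyset)\in\Theta^*(t)\ &\leftrightarrow\ i\in\Theta(t),\\
    (i,y\cat r)\in\Theta^*(t)\ &\leftrightarrow\ y\in\partial^{|t|}_d\{z\in Z_e\mid(i,r)\in\Theta^*(t\cat z)\}.
  \end{align*}
  By Lemma \ref{lemma:ultrafilters}(3), there is $n_0$ such that whenever $|t|\ge n_0$, $U_e^{|t|}$-almost all $z$ satisfy
  \[\forall(i,r)\in J^*\ \ \big((i,r)\in\Theta^*(t\cat z)\leftrightarrow(i,(z\res d)\cat r)\in\Theta^*(t)\big).\]
  For $|t|\ge n_0$, let $T_t$ consist of those extensions of $t$ in which every step is of this kind. Then $(e,t,T_t)$ is a condition, and whenever $t\cat w\in T_t$, we have
  \[\Theta(t\cat w)=\{i\in J\mid(i,w|_d)\in\Theta^*(t)\}.\]
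  By Lemma \ref{lemma:match}, the conditions $(e,t,T_t)$ form a predense set, so one of them is in $H$. For this $t$, the last equation computes $\Theta(s_e\res n)$ from $s_d\res n$ for all $n\ge|t|$. On stems of length $n<|t|$, we let $\Theta'$ take the value $\Theta(t\res n)$.
\end{proof}

\section{Our second symmetric system}\label{section:second}

\begin{definition}
  Let $\sG$ be the group of all families $\pi=\langle\pi_{c,n}\rangle$, indexed by coordinates $c$ and $n<\omega$, such that each $\pi_{c,n}$ is a permutation of $\delta_c$, and such that $\pi_{c,n}(\xi)\ne\xi$ for only finitely many triples $(c,n,\xi)$. We let $\sG$ act on stems by
  \[(\pi t)(n)(c)=\pi_{c,n}(t(n)(c)),\]
  and we let $\pi(e,t,T)=(e,\pi t,\pi[T])$. For a set $D$ of coordinates, $\fix(D)$ is the subgroup of those $\pi$ for which $\pi_{c,n}$ is trivial whenever $c\in D$.
\end{definition}

By Lemma \ref{lemma:ultrafilters}(2), the permutation of $Z_e$ that $\pi$ induces at position $n$ fixes $U^n_e$-almost every point. Hence $\pi$ is an automorphism of $P$. The groups $\fix(D)$ are normal subgroups of $\sG$. Let $\sF$ be the filter generated by the groups $\fix(e)$ for domains $e$, let $\sS=\langle P,\sG,\sF\rangle$, and let $N=W[H]_{\sS}$ be the symmetric extension. A domain $e$ is a \emph{support} of a name $\sigma$ if $\fix(e)\le\sym(\sigma)$. By normality, $\sigma$ and $\pi\sigma$ have the same supports. The canonical name $\dot s_e$ has support $e$, so $s_e\in N$.

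Given a condition $p=(e,t,T)$ and a closed set $D$, let $d=e\cap D$, and let
\[p\res D=(d,t|_d,\{u|_d\mid u\in T\}).\]
This is a condition by Lemma \ref{lemma:ultrafilters}(1), and $p\le p\res D$.

\begin{lemma}[Restriction Lemma]\label{lemma:restriction}
  Let $D$ be closed, and let $\varphi$ be a statement of the forcing language whose parameters are fixed by $\fix(D)$. If $p\Vdash\varphi$, then $p\res D\Vdash\varphi$.
\end{lemma}
\begin{proof}
  Let $p=(e,t,T)$ and $d=e\cap D$, and let $q=(e',t',T')\le p\res D$. There is $u\in T$ with $u|_d=t'|_d$. Let $\pi\in\fix(D)$ exchange $u(n)(c)$ and $t'(n)(c)$ for all $n<|u|$ and $c\in(e\cap e')\setminus D$. Then $\pi u$ and $t'$ match, so $q$ is compatible with $\pi p_u$, which forces $\varphi$. Thus no extension of $p\res D$ forces $\lnot\varphi$.
\end{proof}

If $e'\subseteq D$ in this argument, then $\pi$ is trivial, and $q$ is compatible with $p$. It follows that each $P_\lambda$ is a complete subforcing of $P$.

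For a stem $t$, we write $t\Vdash^*\varphi$ if some condition with stem $t$ forces $\varphi$. By Lemma \ref{lemma:match}, $t|_d\Vdash^*\varphi$ implies $t\Vdash^*\varphi$.

\begin{lemma}\label{lemma:truth}
  Let $D$ and $\varphi$ be as in Lemma \ref{lemma:restriction}. Then $\varphi$ holds in $W[H]$ if and only if there is a domain $e\subseteq D$ such that $s_e\res n\Vdash^*\varphi$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
  If $\varphi$ holds, then by Lemma \ref{lemma:restriction}, it is forced by some $p=(e,t,T)\in H$ with $e\subseteq D$, and hence by $p_{s_e\res n}$ for every $n\ge|t|$. If $\varphi$ fails, the same applies to $\lnot\varphi$, for some domain $e'$. For any $e$, the stems $s_e\res n$ and $s_{e'}\res n$ match. So by Lemma \ref{lemma:match}, $s_e\res n\Vdash^*\varphi$ fails for all sufficiently large $n$.
\end{proof}

\begin{corollary}\label{corollary:reals}
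  $N$ and $W$ have the same reals.
\end{corollary}
\begin{proof}
  Let $\dot x$ have support $e$, and let $\Theta(t)=\{k<\omega\mid t\Vdash^*\check k\in\dot x\}$ for stems $t$ on $e$. By Lemma \ref{lemma:truth}, $k\in\dot x^H$ if and only if $k\in\Theta(s_e\res n)$ for all sufficiently large $n$. So $\dot x^H\cap\omega\in W$ by Lemma \ref{lemma:reduction}.
\end{proof}

\section{The axioms of ZF}\label{section:zf}

Our final model will be $M=V_\Omega^N$. In order to see that it satisfies $\ZF$, we show that each of its ranks only depends on boundedly many coordinates. In $W$, we define ordinals $\lambda_\alpha$ and sets $S_\alpha$ by recursion on $\alpha<\Omega$.
\begin{itemize}
  \item $\lambda_0=\kappa$ and $S_0=\emptyset$.
  \item $\lambda_{\alpha+1}$ is the least strongly compact $\nu>\lambda_\alpha$ with $S_\alpha\in V_\nu^W$, and $S_{\alpha+1}$ is the set of all subsets of $P_\nu\times S_\alpha$ which have a support.
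  \item At limit stages, we take suprema and unions.
\end{itemize}
As $\Omega$ is inaccessible in $V[G]$, we have $\lambda_\alpha<\Omega$ and $S_\alpha\in V_\Omega^W$ throughout. Each $S_\alpha$ is a $\sG$-invariant set of hereditarily symmetric $P_{\lambda_\alpha}$-names. These names are fixed by $\fix(I_{\lambda_\alpha})$, and thus they have supports that are contained in $I_{\lambda_\alpha}$.

\begin{lemma}\label{lemma:ranks}
  $V_\alpha^N=\{\sigma^H\mid\sigma\in S_\alpha\}$ for every $\alpha<\Omega$.
\end{lemma}
\begin{proof}
  We use induction on $\alpha$. The only nontrivial task is to show that any $X\subseteq V_\alpha^N$ in $N$ has a name in $S_{\alpha+1}$. Let $\lambda=\lambda_\alpha$ and $\nu=\lambda_{\alpha+1}$, let $\dot X$ be a name for $X$ with support $e$, and let $d=e\cap I_\nu$. Let $J\in V_\nu^W$ be the set of pairs $(\sigma,u)$ such that $\sigma\in S_\alpha$ and $u$ is a stem on a domain contained in $I_\lambda$. For a stem $t$ on $e$, let
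  \[\Theta(t)=\{(\sigma,u)\in J\mid t\text{ and }u\text{ match, and }t\sqcup u\Vdash^*\sigma\in\dot X\},\]
  and let $\Theta'$ be given by the Reduction Lemma. By Lemma \ref{lemma:truth} with $D=I_\lambda\cup e$, for every $\sigma\in S_\alpha$, we have $\sigma^H\in X$ if and only if the following statement $\psi(\sigma)$ holds:
  \begin{quote}
    There is a domain $d'\subseteq I_\lambda$ such that $(\sigma,s_{d'}\res n)\in\Theta'(s_d\res n)$ for all sufficiently large $n$.
  \end{quote}
  The parameters of $\psi(\sigma)$ are elements of $W$, and the family of all $s_{d'}$ for $d'\subseteq I_\nu$. Their canonical names are fixed by $\fix(I_\nu)$. So if we let
  \[\dot Y=\{(p,\sigma)\in P_\nu\times S_\alpha\mid p\Vdash\psi(\check\sigma)\},\]
  then $\dot Y^H=X$, by the Restriction Lemma and the inductive hypothesis.

  Pick $p\in H$ which forces $\dot X=\dot Y$, and whose domain $e'$ contains $e$. Every $\pi\in\fix(e')$ fixes both $p$ and $\dot X$, so $p\Vdash\dot X=\pi\dot Y$. Hence $\bigcup_{\pi\in\fix(e')}\pi\dot Y$ is a name for $X$. It is a subset of $P_\nu\times S_\alpha$ with support $e'$, so it belongs to $S_{\alpha+1}$.
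\end{proof}

\begin{theorem}\label{theorem:zf}
  $M$ is a model of $\ZF$.
\end{theorem}
\begin{proof}
  As $M$ is a limit rank of a model of $\ZF$, only replacement needs to be checked. It suffices to show that for $\alpha<\Omega$, every $f\colon V_\alpha^N\to\Omega$ in $N$ is bounded. Let $\dot f$ be an $\sS$-name for $f$, and pick $\lambda$ with $\lambda_\alpha\le\lambda<\Omega$ such that $I_\lambda$ contains a support of $\dot f$. In $W$, define a partial function $g$ from $P_\lambda\times S_\alpha$ to $\Omega$, letting $g(p,\sigma)=\xi$ if $p\Vdash\dot f(\sigma)=\check\xi$. By Lemmas \ref{lemma:restriction} and \ref{lemma:ranks}, the range of $g$ contains the range of $f$. It is bounded, since $P_\lambda\times S_\alpha\in V_\Omega^W$ and $\Omega$ is inaccessible in $V[G]$.
\end{proof}

\section{Countable unions}\label{section:unions}

\begin{theorem}\label{theorem:unions}
  The following hold in $M$.
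  \begin{enumerate}
    \item Every limit ordinal has cofinality $\omega$.
    \item $\RR$ is a countable union of countable sets.
    \item Every infinite set is a countable union of sets of smaller cardinality.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (1), it suffices to consider ordinals $\delta<\Omega$ that are regular in $V$. If $\delta<\kappa$, then $\delta$ is countable in $W$. Otherwise, $\delta=\delta_c$ for some coordinate $c$. If $e$ is a domain containing $c$, then $\langle s_e(n)(c)\mid n<\omega\rangle\in M$ is cofinal in $\delta$, by Lemma \ref{lemma:ultrafilters}(2) and genericity.

  By Theorem \ref{theorem:first} and Corollary \ref{corollary:reals}, $\RR$ is the union of an increasing $\kappa$-sequence of countable sets in $M$. So (2) follows from (1).

  \medskip

  For (3), we work in $M$. Let $\sC_0$ be the class of sets with at most one element. For $\beta>0$, let $\sC_\beta$ be the class of unions of $\omega$-sequences from $\bigcup_{\beta'<\beta}\sC_{\beta'}$, and let $\sC=\bigcup_\beta\sC_\beta$.\footnote{Whether $Y\in\sC_\beta$ only depends on the restriction of this recursion to $\mathcal P(Y)$, so these classes are uniformly definable.} By induction, each $\sC_\beta$ is closed under subsets and under surjective images. By replacement, $\sC$ is closed under countable unions. It follows by induction on $\beta$ that if $J\in\sC_\beta$, then the union of any $J$-indexed family of elements of $\sC$ is in $\sC$. By (1), every ordinal is in $\sC$, and thus so is every wellordered union of wellorderable sets. By Theorem~\ref{theorem:first}(3), this shows that $V_\Omega^W\subseteq\sC$.

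  Let $\alpha<\Omega$. For a domain $e\subseteq I_{\lambda_\alpha}$, let $E_e$ be the set of names in $S_\alpha$ with support $e$, and let $Y_e=\{\sigma^H\mid\sigma\in E_e\}$. Each $E_e$ is $\sG$-invariant, so the family of all $Y_e$ is in $M$. The map $\sigma\mapsto\sigma^H$ on $E_e$ has a name with support $e$, so it is in $M$ as well, and therefore $Y_e\in\sC$. The index set of our family is in $V_\Omega^W$, and its union is $V_\alpha^N$ by Lemma \ref{lemma:ranks}. So $V_\alpha^N\in\sC$, and we have shown that every set is in $\sC$.

  Finally, let $Y$ be infinite, and let $\beta>0$ be least such that $Y\in\sC_\beta$. Then $Y$ is a countable union of sets from $\bigcup_{\beta'<\beta}\sC_{\beta'}$. By the minimality of $\beta$, $Y$ does not inject into any of them.
\end{proof}

\section{The prime ideal theorem}\label{section:bpi}

It remains to show that our second step preserves $\BPI$. Given a name for a Boolean algebra, we will use $\BPI$ in $W$ to attach an approximate ultrafilter to every stem. The generic stems then provide an $\omega$-sequence of approximations. By the Reduction Lemma, an ultrafilter on $\omega$ from $W$ suffices to take their limit, and this limit is not affected by finite changes to the generic sequences.

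\begin{theorem}\label{theorem:bpi2}
  $\BPI$ holds in $N$, and hence in $M$.
\end{theorem}
\begin{proof}
  Let $\dot A$ be an $\sS$-name with support $e_0$ such that $\dot A^H$ is a Boolean algebra, and let $S$ and $\Null$ be as in Section \ref{section:minimal}. All domains in this proof are assumed to contain $e_0$. For a stem $t$ on $e$, let $t^0$ be the stem on $e$ that results from replacing $t(n)(c)$ by $0$ for all $n<|t|$ and $c\in e\setminus e_0$. Let $\pi_t\in\fix(e_0)$ exchange $t(n)(c)$ and $0$ for these $n$ and $c$, and move nothing else, so that $\pi_tt=t^0$. For a stem $u$ on $e_0$, we write $u\Vdash^0\varphi$ if $t^0\Vdash^*\varphi$ for some stem $t$ with $t|_{e_0}=u$.

  \begin{claim}\label{claim:compactness}
    In $W$, there is a family of functions $F_u\colon S\to2$, indexed by the stems $u$ on $e_0$, such that $u\Vdash^0\Null(\varepsilon)$ holds for no $u$ and no finite $\varepsilon\subseteq F_u$.
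  \end{claim}
  \begin{proof}
    Each requirement concerns finitely many values of a single $F_u$. Since propositional compactness holds in $W$, it suffices to consider one stem $u$ and one finite $S'\subseteq S$. Suppose that every $\varepsilon\colon S'\to2$ has a restriction $\varepsilon'$ with $u\Vdash^0\Null(\varepsilon')$. The stems of the finitely many witnessing conditions are all obtained by padding $u$ with zeroes. By Lemma \ref{lemma:match}, these conditions have a common extension, which contradicts Fact \ref{fact:null}(1).
  \end{proof}

  For $\sigma\in S$, let $e$ be a support of $\sigma$, and let
  \[x_\sigma^H=\{n<\omega\mid F_{s_{e_0}\res n}(\pi_{s_e\res n}\sigma)=1\}.\]
  This does not depend on $e$, because enlarging $e$ only multiplies $\pi_{s_e\res n}$ by an element of $\fix(e)$. Let $\dot x_\sigma$ be the canonical $P$-name for this set. Whether $n\in x_\sigma^H$ is determined from $s_e\res n$ by a function in $W$, so $x_\sigma^H\in W$ by the Reduction Lemma. Using $\BPI$ in $W$ once more, fix a nonprincipal ultrafilter $\sU$ on $\omega$ in $W$. Let $\chi(\sigma)=1$ if $x_\sigma^H\in\sU$, and let $\chi(\sigma)=0$ otherwise.

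  \begin{claim}\label{claim:ultra}
    $\Null(\varepsilon)$ fails for every finite $\varepsilon\subseteq\chi$.
  \end{claim}
  \begin{proof}
    Suppose that $\Null(\varepsilon)$ holds, and let $e$ be a common support of the names in $\dom\varepsilon$. By Lemma \ref{lemma:truth}, $s_e\res n\Vdash^*\Null(\varepsilon)$ for all sufficiently large $n$. As $\sU$ is nonprincipal, we find such an $n$ for which moreover, letting $t=s_e\res n$ and $u=t|_{e_0}$, we have $F_u(\pi_t\sigma)=\varepsilon(\sigma)$ for all $\sigma\in\dom\varepsilon$. This means that $\pi_t\varepsilon\subseteq F_u$. But applying $\pi_t$ yields $t^0\Vdash^*\Null(\pi_t\varepsilon)$, contradicting Claim \ref{claim:compactness}.
  \end{proof}

  Let $\theta(\sigma)$ be the statement that $\dot A$ is a Boolean algebra which contains $\sigma$, and let
  \[\dot U=\{(p,\sigma)\in P\times S\mid p\Vdash\theta(\sigma)\wedge\dot x_\sigma\in\check\sU\}.\]
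  By Claim \ref{claim:ultra} and Fact \ref{fact:null}(2), $\dot U^H$ is an ultrafilter on $\dot A^H$. We are left to show that $\dot U$ is symmetric. In the following claim, $H$ may be any generic filter.

  \begin{claim}\label{claim:invariant}
    If $\pi\in\fix(e_0)$, and $\theta(\sigma)$ holds for $H$, then $x_\sigma^H$ and $x_{\pi\sigma}^{\pi[H]}$ have finite symmetric difference.
  \end{claim}
  \begin{proof}
    Let $e$ be a support of $\sigma$, and hence of $\pi\sigma$. By Lemma \ref{lemma:truth}, it suffices to consider those $n$ for which $t=s_e\res n$ satisfies $t\Vdash^*\theta(\sigma)$. The corresponding stem for $\pi[H]$ is $\pi t$, and both stems restrict to the same stem $u$ on $e_0$. Let
    \[\tau=\pi_t\sigma\qquad\text{and}\qquad\rho=\pi_{\pi t}\,\pi\,\pi_t^{-1}.\]
    We have to show that $F_u(\tau)=F_u(\rho\tau)$.

    Note that $\rho t^0=(\pi t)^0=t^0$. Since $e$ is a support of $\tau$, we may assume that $\rho$ is trivial on all coordinates outside of $e$, for this does not change $\rho\tau$. Let $T$ be the set of all extensions of $t^0$ that are fixed by $\rho$. By Lemma~\ref{lemma:ultrafilters}(2), $p=(e,t^0,T)$ is a condition. Every extension of $p$ is fixed by $\rho$, and thus so is every generic filter that contains $p$. Hence $p\Vdash\rho\tau=\tau$.

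    Applying $\pi_t$ to our assumption on $t$ yields $t^0\Vdash^*\theta(\tau)$. So a single condition with stem $t^0$ forces both $\theta(\tau)$ and $\rho\tau=\tau$. If $F_u(\tau)\ne F_u(\rho\tau)$, then this condition forces $\Null(F_u\res\{\tau,\rho\tau\})$, contradicting Claim \ref{claim:compactness}.
  \end{proof}

  Since $\sU$ is nonprincipal, Claim \ref{claim:invariant} shows that $(\pi p,\pi\sigma)\in\dot U$ whenever $(p,\sigma)\in\dot U$ and $\pi\in\fix(e_0)$. So $\dot U$ is an $\sS$-name with support $e_0$, and $\dot U^H\in N$.
\end{proof}

\begin{theorem}\label{theorem:main}
  If $\ZFC$ is consistent with a proper class of strongly compact cardinals, then $\ZF+\BPI$, and thus also $\ZF+\OP$, is consistent with the conjunction of the following statements.
  \begin{enumerate}
    \item Every limit ordinal has cofinality $\omega$. In particular, there is no regular uncountable cardinal.
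    \item $\RR$ is a countable union of countable sets.
    \item Every infinite set is a countable union of sets of smaller cardinality.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $V$ have a proper class of strongly compact cardinals. If they have an inaccessible limit, then $M$ is as desired by Theorems \ref{theorem:zf}, \ref{theorem:unions} and~\ref{theorem:bpi2}. So suppose that they do not. By compactness, it suffices to obtain a model in which replacement is restricted to finitely many given instances, among which we include those used in the proof of Theorem \ref{theorem:unions}.

  As global choice is conservative over $\ZFC$, we may assume that $V$ has a global wellorder $\prec$, and we use it to make the choices at the start of Section~\ref{section:forcing}. For a sufficiently large $m<\omega$, let $\Omega$ be such that $(V_\Omega,\in,\prec)$ is $\Sigma_m$-elementary in $(V,\in,\prec)$. Then $\Omega$ is a limit of strongly compact cardinals, and all smaller such limits are singular, so we can define $W$, $N$ and $M$ as before. Since $\BB\in V_\Omega$, the structure $\mathfrak V=(V_\Omega[G],\in,V_\Omega,\prec)$ satisfies any given finite part of $\ZFC$, in its extended language, if $m$ is large enough. Both $V_\Omega^W$ and $P$ are definable classes of $\mathfrak V$.

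  The regularity of $\Omega$ was only used in Section \ref{section:zf}, to bound the recursion that defines $\lambda_\alpha$ and $S_\alpha$, and to bound the function $g$. Replacement in $\mathfrak V$ provides these bounds, if the functions in question are definable over $\mathfrak V$ by formulas that do not depend on $m$. This is clear for the recursion. Concerning $g$, we only need to consider functions $f$ that are defined over $M$ by one of finitely many formulas. By Lemma \ref{lemma:ranks}, $M$ has the $\sG$-invariant name $\dot M=(\bigcup_{\alpha<\Omega}S_\alpha)^\bullet$. We let $\dot f$ be the name given by the definition of $f$ over $\dot M$, using names from $\bigcup_{\alpha<\Omega}S_\alpha$ for its parameters. For each formula $\varphi$, the relation $p\Vdash\varphi^{\dot M}(\sigma_0,\ldots,\sigma_k)$ on such names is definable over $\mathfrak V$ by the usual recursion on $\varphi$. Here quantifiers range over $\bigcup_{\alpha<\Omega}S_\alpha$, and atomic statements are evaluated in a sufficiently large complete subforcing $P_\lambda$. So $g$ is definable over $\mathfrak V$, as required.
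\end{proof}

\begin{thebibliography}{99}

\bibitem{bell} J.~L.~Bell. On the strength of the Sikorski extension theorem for Boolean algebras. \emph{J. Symbolic Logic}, 48:841--846, 1983.

\bibitem{bm} B.~van den Berg and I.~Moerdijk. The axiom of multiple choice and models for constructive set theory. \emph{J. Math. Log.}, 14, 2014.

\bibitem{blasswords} A.~Blass. Words, free algebras, and coequalizers. \emph{Fund. Math.}, 117:117--160, 1983.

\bibitem{blass} A.~Blass. Partitions and permutation groups. In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemp. Math. 558, pages 453--466. Amer. Math. Soc., 2011.

\bibitem{bs} D.~Busche and R.~Schindler. The strength of choiceless patterns of singular and weakly compact cardinals. \emph{Ann. Pure Appl. Logic}, 159:198--248, 2009.

\bibitem{ellis} R.~Ellis. Universal minimal sets. \emph{Proc. Amer. Math. Soc.}, 11:540--543, 1960.

\bibitem{fl} S.~Feferman and A.~L\'evy. Independence results in set theory by Cohen's method II. \emph{Notices Amer. Math. Soc.}, 10:593, 1963.

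\bibitem{gitik} M.~Gitik. All uncountable cardinals can be singular. \emph{Israel J. Math.}, 35:61--88, 1980.

\bibitem{hl} J.~D.~Halpern and A.~L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, pages 83--134. Amer. Math. Soc., 1971.

\bibitem{hs1} P.~Holy and J.~Schilhan. The ordering principle and dependent choice. \emph{Bull. Symb. Log.}, 2025.

\bibitem{hs2} P.~Holy and J.~Schilhan. The ordering principle and higher dependent choice. arXiv:2510.14821, 2025.

\bibitem{jech} T.~Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem{ks} A.~Karagila and J.~Schilhan. Towards a theory of symmetric extensions. arXiv:2602.17338, 2026.

\bibitem{ls} A.~L\'evy and R.~M.~Solovay. Measurable cardinals and the continuum hypothesis. \emph{Israel J. Math.}, 5:234--248, 1967.

\bibitem{pincus} D.~Pincus. Adding dependent choice. \emph{Ann. Math. Logic}, 11:105--145, 1977.

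\bibitem{pincusbpi} D.~Pincus. Adding dependent choice to the prime ideal theorem. In \emph{Logic Colloquium 76}, pages 547--565. North-Holland, 1977.

\bibitem{ransom} B.~Ransom. On BPI in symmetric extensions part 1. arXiv:2511.21684, 2025.

\bibitem{stefanovic} N.~Stefanovi\'c. Alternatives to the Halpern--L\"auchli theorem. \emph{Ann. Pure Appl. Logic}, 174, 2023.

\bibitem{zapletal} J.~Zapletal. The Boolean prime ideal theorem and Vitali sets. arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
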